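# A short proof of the Freidlin–Hu Smoluchowski–Kramers theorem for variable friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freidlin and Hu showed that the Langevin equation with variable friction and mollified noise converges to a Stratonovich equation when first the mass and then the mollification length tend to zero. We give a short proof that quotes no approximation theorem. For each limit, one application of the product rule shows that the approximating process solves the limiting equation up to a small error. The proof needs only one derivative of the coefficients, as in the original statement. The same method shows that the classical approximation fails for white noise.

## 1. Introduction

### The theorem

We use the hypotheses of Freidlin and Hu [FH].

**(H)** The functions $b:\mathbb R^n\to\mathbb R^n$, $\sigma:\mathbb R^n\to\mathbb R^{n\times n}$ and $\lambda:\mathbb R^n\to\mathbb R$ are in $C_b^1$, that is, bounded with bounded continuous first derivatives. Moreover $\lambda\ge\lambda_0>0$, and $a=\sigma\sigma^*$ is invertible at every point.

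Let $W$ be a Brownian motion in $\mathbb R^n$ with filtration $(\mathcal F_t)$. Let $\rho$ be smooth, supported in $[0,1]$, with integral $1$. Put
$$W_t^\delta=\int_0^1W_{t+\delta r}\,\rho(r)\,dr,\qquad f=\frac b\lambda,\qquad g=\frac\sigma\lambda .$$
Fix $q_0,p_0\in\mathbb R^n$. Let $q^{\mu,\delta}$ and $q^\delta$ solve, respectively,
$$\mu\ddot q=b(q)-\lambda(q)\dot q+\sigma(q)\dot W^\delta,\qquad q(0)=q_0,\quad \dot q(0)=p_0,\tag{1}$$
$$\dot q=f(q)+g(q)\dot W^\delta,\qquad q(0)=q_0.\tag{2}$$
Let $q^\mu$ solve (1) with white noise $\dot W$ in place of $\dot W^\delta$. For a bounded continuous vector field $\gamma$, let $X^\gamma$ solve the Itô equation
$$dX=\gamma(X)\,dt+g(X)\,dW,\qquad X_0=q_0.\tag{3}$$
Write $g_j$ for the columns of $g$, and set
$$h_{jk}=(Dg_j)g_k,\qquad c=f+\frac12\sum_jh_{jj},\qquad c_0=f-\frac{a\nabla\lambda}{2\lambda^3}.$$
Then $X^c$ is the solution of the Stratonovich equation $dX=f(X)\,dt+g(X)\circ dW$, and $X^f$ is the classical Smoluchowski–Kramers approximation.

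Fix $T>0$ and write $\|y\|=\sup_{t\le T}|y_t|$. We take $0<\mu\le1$ and $0<\delta\le\min(1,T)$. Constants $C$ are deterministic and independent of $\mu$ and $\delta$.

**Theorem.** *Assume (H).*

**(a)** *For fixed $\delta$, $\|q^{\mu,\delta}-q^\delta\|=O(\mu)$ as $\mu\to0$, both for every Brownian path and in $L^2$.*

**(b)** *$\mathbf E\|q^\delta-X^c\|^2\to0$ as $\delta\to0$. If the $h_{jk}$ are Lipschitz, for example if $\sigma,\lambda\in C_b^2$, then $a$ may be degenerate and*
$$\mathbf E\|q^\delta-X^c\|^2\le C\delta\log(2/\delta).$$

**(c)** *$\mathbf E\|q^\mu-X^{c_0}\|^2\to0$ as $\mu\to0$. If $\nabla\lambda(q_0)\neq0$, then $\|q^\mu-X^f\|$ does not tend to $0$ in probability.*

Parts (a) and (b) contain the main theorem of [FH] (Section 3, Theorems 3.1 and 3.2), where the convergence is in probability and in $L^1$, respectively. Part (c) contains their accompanying negative result (Section 2). It is not used for (a) or (b).

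### Previous proofs

For (a), Freidlin and Hu solve for the velocity by variation of constants and estimate nine remainder integrals. The qualitative statement is also a singular perturbation result of Tikhonov's type [T].

Part (b) is the harder half. It is a Wong–Zakai theorem, and there are three standard routes to it.

- **Direct estimates.** Freidlin and Hu quote Ikeda and Watanabe [IW, Theorem VI.7.2], whose long proof expands the solution over blocks of an intermediate length. That theorem assumes $g\in C_b^2$, so it does not cover all of (H). See [GM, LRS] for rates with smooth coefficients.
- **Weak convergence.** Kurtz and Protter [KP, Theorem 5.10] integrate by parts against the difference between the noise and its approximation. They then apply their general theory of weak convergence of stochastic integrals and equations. This is the shortest earlier route I know, once that theory is granted.
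- **Rough paths.** One proves convergence of the lifted noise and uses continuity of the Itô–Lyons map [FrH]. This also needs more smoothness than (H).

The limit in (c) is due to Hottovy, McDaniel, Volpe and Wehr [HMVW], who allow matrix friction and use [KP]. Other treatments are [BHVW] and, by viscosity solutions, [IST]. Joint limits with colored noise are studied in [HMVW, CFX].

### What is new

The contribution is a short and complete proof under (H). The simplification lies mainly in (b).

1. After one product rule, only one error term is not visibly small. Along each progression $r+\delta,r+2\delta,\dots$ it is essentially a martingale difference sequence, so Doob's inequality bounds it. For $C_b^2$ coefficients, Gronwall's lemma then finishes the proof.
2. Under (H) the limiting drift is only continuous. A short argument with the theorems of Girsanov and Lusin treats this case on the original probability space.

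The proof needs no intermediate time scale, no extraction or identification of weak limits, and no rough path lift.

Several ingredients are borrowed. The correction $\mu\dot q/\lambda$ and the identities (10) and (11) are as in [HMVW], and the correction $g(x)Z$ in (8) is the integration by parts of [KP]. Shifting time to create martingales is classical [IW, GM]. Absorbing a small drift error into the noise is the idea behind generalized couplings [KS].

### What is quoted

Besides textbook facts, we use only the well-posedness of (3), which the statement of the theorem presupposes. For Lipschitz $\gamma$ this is Itô's theorem. Otherwise it is Veretennikov's theorem [V]: *if $\gamma$ is bounded and measurable, $g$ is bounded and Lipschitz, and $gg^*$ is uniformly positive definite, then (3) has a pathwise unique strong solution.*

Under (H), $gg^*$ is uniformly positive definite on each ball. The theorem extends to this case by composing $g$ with the projection onto a ball and patching at exit times. Bounded coefficients exclude explosion.

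We use well-posedness in its usual form [IW, Section IV.1]. There is a Borel map $\Phi$ of $C([0,T];\mathbb R^n)$ into itself such that every solution of (3) driven by a Brownian motion $B$ equals $\Phi(B)$. A solution given only up to a stopping time can be continued, so it agrees with $\Phi(B)$ up to that time.

## 2. The small mass limit: proof of (a)

Fix $\delta$ and the Brownian path. For $t\le T$, the field $F(t,y)=f(y)+g(y)\dot W_t^\delta$ is bounded by $L$ and is $L$-Lipschitz in $y$, where $L=C(1+\|\dot W^\delta\|)$. With $q=q^{\mu,\delta}$ and $p=\dot q$, equation (1) reads
$$\mu\dot p=\lambda(q)\big(F(t,q)-p\big).$$
So $|p|$ decreases whenever $|p|>L$, and hence $\|p\|\le M:=\max(|p_0|,L)$. By the product rule,
$$\frac d{dt}\Big(q+\frac{\mu p}{\lambda(q)}\Big)=F(t,q)-\mu\,\frac{\nabla\lambda(q)\cdot p}{\lambda(q)^2}\,p .$$
Integrating gives
$$\Big|q_t-q_0-\int_0^tF(s,q_s)\,ds\Big|\le C\mu(M+M^2).$$
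Subtract (2) and apply Gronwall's lemma:
$$\|q^{\mu,\delta}-q^\delta\|\le C\mu(M+M^2)e^{LT}.$$
The coefficient of $\mu$ is in $L^2$, because $\|\dot W^\delta\|\le C\delta^{-1}\sup_{t\le T+1}|W_t|$ has Gaussian tails. ∎

## 3. Approximate solutions are close to the solution

For a continuous adapted process $x$, define its *defect* in (3) by
$$R_t=x_t-q_0-\int_0^t\gamma(x_s)\,ds-\int_0^tg(x_s)\,dW_s .$$

We will twice use the following consequence of uniform continuity on balls.

**(U)** If $\varphi$ is continuous, $\|y\|$ is bounded in probability, and $\|y-y'\|\to0$ in probability, then $\|\varphi(y)-\varphi(y')\|\to0$ in probability.

**Lemma.** *Let $\gamma$ be bounded and continuous.*

*(i) If $\gamma$ is Lipschitz, then $\mathbf E\|x-X^\gamma\|^2\le C\,\mathbf E\|R\|^2$, even if $a$ is degenerate.*

*(ii) Under (H), $\mathbf E\|x-X^\gamma\|^2\to0$ along any sequence of processes $x$ for which $\mathbf E\|R\|^2\to0$.*

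**Proof.** (i) Assume $\mathbf E\|R\|^2<\infty$. Then $e(t)=\mathbf E\sup_{s\le t}|x_s-X_s^\gamma|^2$ is finite. Doob's inequality and the Itô isometry give
$$e(t)\le3\,\mathbf E\|R\|^2+C\int_0^te(s)\,ds,$$
and Gronwall's lemma applies.

(ii) Let $Y$ solve
$$dY=\gamma(x)\,dt+g(Y)\,dW,\qquad Y_0=q_0 .$$
The drift here is a given process, so the equation is Lipschitz in $Y$. The drifts cancel in $x-Y$, and the estimate in (i) gives $\mathbf E\|x-Y\|^2\le C\,\mathbf E\|R\|^2\to0$. Since the coefficients are bounded, $\mathbf E\|Y-X^\gamma\|^4\le C$. It therefore suffices to show that $\|Y-X^\gamma\|\to0$ in probability.

Put
$$u=g(Y)^{-1}\big(\gamma(x)-\gamma(Y)\big),\qquad \tau=T\wedge\inf\{t:|u_t|\ge1\},\qquad B_t=W_t+\int_0^{t\wedge\tau}u_s\,ds .$$
By (U) and the local boundedness of $g^{-1}$, we have $\|u\|\to0$ in probability. Hence
$$\mathbf P(\tau=T)\to1,\qquad \mathbf E\int_0^\tau|u|^2ds\to0,\qquad \|B-W\|\to0\ \text{ in probability}.$$
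By Girsanov's theorem, $B$ is a Brownian motion under the measure $\mathbf Q$ with density
$$\mathcal E=\exp\Big(-\int_0^\tau u\cdot dW-\frac12\int_0^\tau|u|^2ds\Big).$$
We have $\mathcal E\to1$ in probability and $\mathbf E\mathcal E=1$, so $\mathbf E|\mathcal E-1|=2\,\mathbf E(1-\mathcal E)^+\to0$.

Up to time $\tau$, the process $Y$ satisfies $dY=\gamma(Y)\,dt+g(Y)\,dB$. Thus $Y=\Phi(B)$ on $\{\tau=T\}$, while $X^\gamma=\Phi(W)$.

Let $\varepsilon>0$. By Lusin's theorem, there is a compact set $\mathcal K$ of paths, of Wiener measure at least $1-\varepsilon$, on which $\Phi$ is uniformly continuous. Then
$$\mathbf P(W\notin\mathcal K)\le\varepsilon,\qquad \mathbf P(B\notin\mathcal K)\le\mathbf Q(B\notin\mathcal K)+\mathbf E|\mathcal E-1|\le\varepsilon+o(1).$$
Since $\|B-W\|\to0$ in probability and $\varepsilon$ is arbitrary, $\|\Phi(B)-\Phi(W)\|\to0$ in probability. ∎

## 4. The white noise limit: proof of (b)

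The mollifier looks ahead by $\delta$, so we delay by $\delta$. Set $x_t=q^\delta_{(t-\delta)^+}$. For $t\ge\delta$, set
$$V_t=W^\delta_{t-\delta},\qquad Z_t=W_t-V_t .$$
These processes are adapted, and $\dot x=f(x)+g(x)\dot V$ for $t>\delta$. We show that the defect $R$ of $x$, for the drift $\gamma=c$, is small.

**Step 1: the noise.** Fix $t\ge\delta$. The process $\beta_r=\delta^{-1/2}(W_{t-\delta+\delta r}-W_{t-\delta})$, $0\le r\le1$, is a standard Brownian motion independent of $\mathcal F_{t-\delta}$. With $K(r)=\int_0^r\rho$, integration by parts gives
$$\begin{aligned}
Z_t&=\delta^{1/2}\int_0^1(\beta_1-\beta_r)\rho(r)\,dr=\delta^{1/2}\int_0^1K\,d\beta,\\
\dot V_t&=\delta^{-1/2}\int_0^1(\beta_1-\beta_r)\rho'(r)\,dr=\delta^{-1/2}\int_0^1K'\,d\beta .
\end{aligned}\tag{4}$$
Define the matrix $\xi_t=Z_t\dot V_t^*-\frac12I$. Its law does not depend on $t$ or $\delta$. Since $\int_0^1KK'=\frac12$, the Itô isometry gives
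$$\mathbf E[\xi_t\mid\mathcal F_{t-\delta}]=0,\qquad\text{and also}\qquad \mathbf E|\xi_t|^4\le C.\tag{5}$$

Let
$$\omega=\delta+\sup\{|W_t-W_s|:\ s,t\le T+1,\ |t-s|\le\delta\}.$$
By (4), $|Z_t|\le C\omega$ and $|\dot V_t|\le C\omega/\delta$ for $\delta\le t\le T+1$. For such $t$ it follows that
$$|x_t-x_{t-\delta}|\le C\omega .\tag{6}$$
In particular, $\|q^\delta-x\|\le C\omega$. We also have the standard bound
$$(\mathbf E\,\omega^4)^{1/2}\le C\delta\log(2/\delta).\tag{7}$$
Indeed, $\omega-\delta$ is at most three times the largest of the $O(1/\delta)$ variables $\sup_{s\le\delta}|W_{i\delta+s}-W_{i\delta}|$, each of which has Gaussian tails at scale $\sqrt\delta$.

**Step 2: the product rule.** Write $h(x)\xi=\sum_{j,k}h_{jk}(x)\xi^{jk}$. For $t\ge\delta$, the process $g(x_t)$ is $C^1$ in time. Hence
$$\begin{aligned}
d\big(x+g(x)Z\big)&=f(x)\,dt+g(x)\,dW+\sum_jZ^jDg_j(x)\,\dot x\,dt\\
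&=c(x)\,dt+g(x)\,dW+\sum_jZ^jDg_j(x)f(x)\,dt+h(x)\xi\,dt .
\end{aligned}\tag{8}$$
For $t\le\delta$ we have $|R_t|=|c(q_0)t+g(q_0)W_t|\le C\omega$. Integrating (8) and using $|Z|\le C\omega$, we obtain
$$\|R\|\le C\omega+\sup_{\delta\le t\le T}\Big|\int_\delta^th(x_s)\xi_s\,ds\Big| .$$
In particular $\mathbf E\|R\|^2\le C$, and so $\mathbf E\|x\|^2\le C$.

**Step 3: Doob's inequality.** Put
$$\eta_s=h(x_{s-\delta})\xi_s,\qquad \Delta=\sup_{\delta\le s\le T}|h(x_s)-h(x_{s-\delta})| .$$
Replacing $h(x_s)\xi_s$ by $\eta_s$ changes the last integral by at most $C\Delta\int_\delta^T|\xi_s|\,ds$.

By (5), for each $r\in[0,\delta)$ the sequence $(\eta_{r+i\delta})_{i\ge1}$ consists of martingale differences for the filtration $(\mathcal F_{r+i\delta})$, with second moments at most $C$. Moreover,
$$\int_\delta^t\eta_s\,ds=\int_0^\delta\sum_{i\ge1:\ r+i\delta\le t}\eta_{r+i\delta}\,dr .$$
The Cauchy–Schwarz and Doob inequalities give
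$$\mathbf E\sup_{\delta\le t\le T}\Big|\int_\delta^t\eta_s\,ds\Big|^2\le\delta\int_0^\delta\mathbf E\max_{m\le T/\delta}\Big|\sum_{i=1}^m\eta_{r+i\delta}\Big|^2dr\le C\delta .$$
Together with (5) and (7), this yields
$$\mathbf E\|R\|^2\le C\delta\log(2/\delta)+C(\mathbf E\Delta^4)^{1/2}.\tag{9}$$

**Conclusion.** Suppose first that $h$ is Lipschitz. Then $c$ is Lipschitz, and $\Delta\le C\omega$ by (6). So (7), (9) and Lemma (i) give $\mathbf E\|x-X^c\|^2\le C\delta\log(2/\delta)$.

In general $h$ is bounded and continuous. Then $\Delta\le C$, and $\Delta\to0$ in probability by (6), (U) and the bound $\mathbf E\|x\|^2\le C$. So (9) and Lemma (ii) give $\mathbf E\|x-X^c\|^2\to0$.

Since $\|q^\delta-x\|\le C\omega$, both conclusions hold with $q^\delta$ in place of $x$. ∎

This completes the proof of the main theorem of [FH].

## 5. Failure of the classical approximation: proof of (c)

Write $q=q^\mu$, $v=\mu\dot q$ and $dN=b(q)\,dt+\sigma(q)\,dW$. Then
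$$dq=\frac v\mu\,dt,\qquad dv=-\frac{\lambda(q)}\mu v\,dt+dN .$$
The coefficients are locally Lipschitz with linear growth, so the solution is global and has finite moments. Put
$$\ell=\frac{\nabla\lambda}{2\lambda^3},\qquad \zeta=a(q)-\frac{2\lambda(q)}\mu vv^* .$$
The product rule gives
$$d\big(q+v/\lambda(q)\big)=c_0(q)\,dt+g(q)\,dW+\zeta\,\ell(q)\,dt,\tag{10}$$
$$d(vv^*)=\zeta\,dt+v\,dN^*+dN\,v^* .\tag{11}$$
By (10) and Lemma (ii), it suffices to show that $\|v\|$ and $\|\int_0^\cdot\zeta\ell(q)\,ds\|$ tend to $0$ in $L^2$.

**Moments.** For even $m\ge2$, Itô's formula bounds the drift of $|v|^m$ by
$$-\frac{m\lambda_0}\mu|v|^m+C_m\big(|v|^{m-1}+|v|^{m-2}\big)\le-\frac{\lambda_0}\mu|v|^m+C_m'\mu^{m/2-1},$$
where we used Young's inequality. Since $v_0=\mu p_0$, it follows that $\mathbf E|v_t|^m\le C_m''\mu^{m/2}$. Taking $m=4$ and applying Doob's inequality to the martingale part gives
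$$\mathbf E\|v\|^4\le C\mu+C\Big(\int_0^T\mathbf E|v_t|^6dt\Big)^{1/2}\le C\mu .$$
Taking $m=8$ gives $\mathbf E|\zeta_t|^4\le C$. Then (10) gives $\mathbf E|q_t|^4\le C$ for $t\le T$.

**The integral.** For a vector field $\varphi\in C_b^1$, identity (11) and integration by parts give
$$\int_0^t\zeta\varphi(q)\,ds=\big[vv^*\varphi(q)\big]_0^t-\frac1\mu\int_0^tvv^*D\varphi(q)\,v\,ds-\int_0^t(v\,dN^*+dN\,v^*)\varphi(q).$$
By the moment bounds, the supremum over $t\le T$ of each term on the right has second moment at most $C_\varphi\mu$.

Given $\varepsilon>0$, mollify $\ell$ to obtain $\varphi\in C_b^1$ with $|\varphi|\le\sup|\ell|$ everywhere and $|\varphi-\ell|\le\varepsilon$ on the ball of radius $1/\varepsilon$ about the origin. Then $|\varphi(y)-\ell(y)|\le C\varepsilon(1+|y|)$ for all $y$. The fourth moment bounds on $\zeta$ and $q$ now give
$$\mathbf E\Big\|\int_0^\cdot\zeta\ell(q)\,ds\Big\|^2\le C_\varphi\mu+C\varepsilon^2 .$$
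Letting $\mu\to0$ and then $\varepsilon\to0$ proves that $\mathbf E\|q^\mu-X^{c_0}\|^2\to0$.

Finally, suppose that $\|q^\mu-X^f\|\to0$ in probability as well. Then $X^{c_0}=X^f$ on $[0,T]$. Subtracting their equations gives $\int_0^t(a\ell)(X_s^f)\,ds=0$ for all $t\le T$. Differentiating at $t=0$ gives $a(q_0)\ell(q_0)=0$, and hence $\nabla\lambda(q_0)=0$. ∎
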